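\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bS}{\partial\mathcal S}
\newcommand{\TT}{\mathbb T}
\newcommand{\HP}{H^\infty(\mathcal K_\Psi)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Test Functions, Boundaries and Optimal Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A57 (Primary), 46L07, 47A48, 46E22 (Secondary)}
\keywords{Agler-Schur class, test functions, transfer functions, Choquet boundary, boundary representations, interpolation}

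\begin{document}

\begin{abstract}
Dritschel and McCullough realized the Agler-Schur class of a collection of test functions by transfer functions over the Stone-\v Cech compactification of the collection. We determine exactly which test functions are needed. The class has an intrinsic Choquet boundary, over which realization, von Neumann's inequality and interpolation all hold. A collection generates the class if and only if its closure, suitably understood, contains this boundary. In particular, there is a smallest closed collection of scalar test functions for any class that has such a collection at all, and it is unique up to automorphisms of the disk. The test functions may be operator valued, and neither of the usual axioms is imposed. We compute the boundary for finite Riemann surfaces and for unit balls of Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Psi$ be a family of complex functions on a set $X$ which separates points and satisfies $\sup_{\psi}|\psi(x)|<1$ for each $x$. A positive kernel $k$ on $X$ is admissible if $(1-\psi(x)\psi(y)^*)k(x,y)$ is a positive kernel for every $\psi\in\Psi$. The functions which are contractive multipliers for all admissible kernels form the unit ball of an algebra $\HP$. Write $e_x\in C_b(\Psi)$ for evaluation at $x$. Our starting point is the following theorem of Dritschel and McCullough. It contains Agler's theorem for the polydisk \cite{Ag} and builds on \cite{AM,Am,DMM}.

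\begin{theorem}[{\cite[Theorem 2.2]{DM}}]\label{thm:old}
For $\varphi:X\to\mathbb C$ the following are equivalent.
\begin{itemize}
\item[(i)] $\varphi$ is in the unit ball of $\HP$;
\item[(ii)] $1-\varphi(x)\varphi(y)^*=\Gamma(x,y)(1-e_xe_y^*)$ for a positive kernel $\Gamma:X\times X\to C_b(\Psi)^*$;
\item[(iii)] $\varphi=D+CZ(I-AZ)^{-1}B$, where $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is unitary and $Z(x)=\rho(e_x)$ for a unital $*$-representation $\rho$ of $C_b(\Psi)$; and
\item[(iv)] $\varphi\in\HP$, and $\|\pi(\varphi)\|\le1$ for every weakly continuous representation $\pi$ which is contractive on $\Psi$.
\end{itemize}
\end{theorem}

Later work has widened the setting. Ball and Guerra Huam\'an \cite{BG1} treat matrix and operator valued test functions, and Ball, Marx and Vinnikov \cite{BMV} treat noncommutative functions. Knese \cite{Kn} and Rastogi and Sahu \cite{RS} study infinitely many variables. In all these results the realization is built from the test functions one happened to start with. Very different collections give the same algebra, and if $\Psi$ consists of all functions in the unit ball which vanish at a given point, then (iii) says almost nothing. The strength of the theorem thus depends on how small a collection can be used.

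This question has been approached one example at a time. Particular closed collections were shown to be minimal for the annulus in \cite{DM}, for the Neil algebra by Dritschel and Pickering \cite{DP}, and for other constrained algebras by Dritschel and Undrakh \cite{DU}. Biswas \cite{Bi} found a general necessary condition: the test functions must compute the Carath\'eodory distance of the class. For that two point problem, minimal families on some special domains are known to be unique \cite{ALY}. We know of no earlier general description of the test functions which are needed, nor of a proof that two minimal collections must agree.

We supply both, and so obtain the best possible form of Theorem~\ref{thm:old} as regards the choice of test functions. Fix a point $b\in X$ and compose the test functions with automorphisms of the disk so that they vanish there. There is a set $\bS$ of \emph{boundary functions}, depending only on $b$ and the normed algebra $\HP$, with two properties. First, in (iii) one can always take
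\[
Z(x)=\int_{\bS}\theta(x)\,dP(\theta)
\]
for a spectral measure $P$ on $\bS$ itself, with no closure or compactification. Second, a family in the unit ball, vanishing at $b$, is a collection of test functions for the same normed algebra if and only if its pointwise closure contains $\bS$ up to unimodular constants. We also prove operator valued versions of both statements, and remove the hypotheses on $\Psi$.

The main observation is that the finitely supported admissible kernels are the positive elements of a concrete operator system, and that the test functions can be recovered from the $C^*$-algebra which this system generates. Different collections for one class then give different $C^*$-covers of one operator system. This lets us replace the cone separation argument of \cite{DM} by the boundary theory of Arveson \cite{Ar1,Ar2}, Hamana \cite{Ha}, Dritschel and McCullough \cite{DM05}, and Davidson and Kennedy \cite{DK1,DK2}.

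\section{Preliminaries and Main Results}

\subsection{Test functions, kernels and the Agler-Schur class}

For a function $\varphi:X\to B(\cU_\varphi,\cY_\varphi)$, whose values are operators between Hilbert spaces, put
\[
\Delta_\varphi(x,y)=I-\varphi(x)\varphi(y)^*.
\]
If the values are contractions, put $d_\varphi(x)=\Delta_\varphi(x,x)^{1/2}$.

A \emph{collection of test functions} will mean any nonempty set $\Psi$ of contraction valued functions on $X$. The Hilbert spaces may vary with the function. A positive kernel $k:X\times X\to M_m(\mathbb C)$, of any size $m$, is \emph{admissible} if
\[
k\otimes\Delta_\psi:(x,y)\mapsto k(x,y)\otimes\Delta_\psi(x,y)
\]
is positive for all $\psi\in\Psi$. These kernels form $\cK_\Psi$. An admissible kernel on a subset of $X$ remains admissible when extended by zero. The \emph{Agler-Schur class} $\cS_\Psi$ consists of all operator valued $\varphi$ such that $k\otimes\Delta_\varphi$ is positive for all $k\in\cK_\Psi$. Equivalently, $\varphi$ multiplies $H^2(k)\otimes\cU_\varphi$ contractively into $H^2(k)\otimes\cY_\varphi$ for all such $k$. Hence the class is closed under direct sums, multiplication by constant contractions, and pointwise weak limits. The multiples of its scalar members form the algebra $\HP$.

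If $k$ is admissible, so is the scalar kernel $\ip{k(x,y)v_y}{v_x}$ for any vectors $v_x$. Thus for scalar $\Psi$ we recover the algebra of the Introduction. Also, $\cS_\Phi=\cS_\Psi$ if and only if $\Phi\subset\cS_\Psi$ and $\Psi\subset\cS_\Phi$. So two scalar collections have the same class exactly when they give the same normed algebra.

\subsection{Parts and normalization}

Call $\Psi$ \emph{normalized} at $b\in X$ if $\psi(b)=0$ for all $\psi$, and $\sup_\psi\|\psi(x)\|<1$ for all $x$. For arbitrary $\Psi$, write $x\sim y$ if $k(x,y)\ne0$ for some admissible $k$. This is an analogue of the relation defining Gleason parts.

\begin{proposition}\label{prop:parts}
The relation $\sim$ is an equivalence relation. A function is in $\cS_\Psi$ if and only if its restriction to each equivalence class $X'$ is in $\cS_{\Psi|X'}$. For each such $X'$ and $b\in X'$ there is a collection on $X'$, normalized at $b$, with the same admissible kernels as $\Psi|X'$. It is scalar valued if $\Psi$ is.
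\end{proposition}

Under the hypotheses of Theorem~\ref{thm:old} there is only one class. In general the results below apply to each class separately. If the normalized test functions all vanish, then every positive kernel is admissible and $\cS_\Psi$ consists of the constant contractions. So we lose nothing by making the following standing assumption:
\begin{center}
\emph{$\Psi$ is normalized at $b$ and contains a nonzero function.}
\end{center}

Write $\cS=\cS_\Psi$, $\cS_0=\{Z\in\cS:Z(b)=0\}$ and $E=\bigoplus_{\psi\in\Psi}\psi$. For $x\ne b$, the kernel on $\{b,x\}$ with matrix $\left(\begin{smallmatrix}1&1\\1&t\end{smallmatrix}\right)$, $t=(1-\|E(x)\|^2)^{-1}$, is admissible. It shows that
\[
\|Z(x)\|\le\|E(x)\|<1,\qquad Z\in\cS_0 .
\]
Thus every nonempty subset of $\cS_0$ is a normalized collection. We call $\Psi$ \emph{separable} if $\{E(x):x\in X\}$ is norm separable. This is so if $X$ is countable, or if the test functions are holomorphic on a second countable complex manifold.

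\subsection{Colligations and representations}

A \emph{colligation} over $Z\in\cS_0$ is a contraction
\[
U=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\cY_Z\oplus\cU\to\cU_Z\oplus\cY .
\]
Its \emph{transfer function} is $W(x)=D+CZ(x)(I-AZ(x))^{-1}B$.

Let $\cA_Z$ be the unital $C^*$-algebra generated by the operators $Z(x)Z(y)^*$, and let $\cA_\Psi=\cA_E$. A function $Z$ is \emph{induced} by a unital $*$-representation $\rho$ of $\cA_\Psi$ if
\[
Z(x)Z(y)^*=\rho(E(x)E(y)^*),\qquad x,y\in X.
\]
The right side is a positive kernel, so every $\rho$ induces a function. Induced functions lie in $\cS_0$, because $\rho$ is completely positive.

As in \cite{DM}, a unital homomorphism $\pi:\HP\to B(\cH)$ is \emph{weakly continuous} if it is continuous on bounded sets from the pointwise topology to the weak operator topology. A \emph{section} of $\varphi$ is a matrix function $V_1^*\varphi V_2$, where $V_1,V_2$ are constant contractions defined on spaces $\mathbb C^{n_1},\mathbb C^{n_2}$. We say $\pi$ is \emph{contractive on} $\varphi$ if applying $\pi$ entrywise to any section gives a contraction. For a scalar or matrix function this just means $\|\pi(\varphi)\|\le1$.

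\subsection{Boundary functions}

Let $\theta,Z\in\cS_0$. We call $\theta$ a \emph{summand} of $Z$ if there is an isometry $V:\cY_\theta\to\cY_Z$ such that
\begin{equation}\label{eq:summand}
\Delta_Z(x,y)V=V\Delta_\theta(x,y),\qquad x,y\in X.
\end{equation}
This says that $Z=\theta\oplus Z'$, up to constant unitaries and zero columns. If $V$ is unitary, the two functions are \emph{equivalent}. Scalar functions are equivalent when they differ by a factor from the unit circle $\TT$.

A function $\theta\in\cS_0$ is \emph{extremal} if, whenever $Z\in\cS_0$ and $H:X\to B(\cY_Z,\cY_\theta)$ satisfy
\begin{equation}\label{eq:dec}
\Delta_\theta(x,y)=H(x)\Delta_Z(x,y)H(y)^*,\qquad x,y\in X,
\end{equation}
the isometry $V=H(b)^*$ satisfies \eqref{eq:summand}. We abbreviate \eqref{eq:dec} to $\Delta_\theta=H\Delta_ZH^*$. A \emph{boundary function} is an extremal $\theta$ for which $\cA_\theta$ acts irreducibly. These notions involve only $\cS$ and $b$, and not $\Psi$.

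We shall see that boundary functions are induced by irreducible representations of $\cA_\Psi$. So we may choose a set $\bS$ of boundary functions which meets every equivalence class. If $\Psi$ is scalar valued, then $\cA_\Psi$ is commutative and every boundary function is equivalent to a scalar one (see Subsection~\ref{sub:a}). In that case $\bS$ denotes the set of all scalar boundary functions. Sets of scalar functions carry the pointwise topology and the $\sigma$-algebra generated by the evaluations.

\subsection{Realization, minimality and interpolation}

Our main result is the following.

\begin{theorem}\label{thm:main}
For $\varphi:X\to B(\cU,\cY)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\varphi\in\cS$;
\item[(ii)] $\Delta_\varphi=H\Delta_ZH^*$ for some function $H$ and some extremal $Z$;
\item[(iii)] $\varphi$ is the transfer function of a unitary colligation over an extremal $Z$; and
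\item[(iv)] the matrix coefficients of $\varphi$ lie in $\HP$, and every weakly continuous representation which is contractive on the boundary functions is contractive on $\varphi$.
\end{itemize}
In the following two cases, the requirement in {\rm(ii)} and {\rm(iii)} that $Z$ be extremal may be replaced by the stated one.
\begin{itemize}
\item[(a)] If $\Psi$ is scalar valued: $Z(x)=\int_{\bS}\theta(x)\,dP(\theta)$ for a spectral measure $P$ on $\bS$.
\item[(b)] If $\Psi$, $\cU$ and $\cY$ are separable: $Z$ is a direct integral $\int^\oplus\theta_t\,d\mu(t)$ of boundary functions.
\end{itemize}
\end{theorem}

The next theorem says that nothing smaller than the boundary will do.

\begin{theorem}\label{thm:min}
For a nonempty set $\Phi\subset\cS_0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cS_\Phi=\cS$;
\item[(ii)] every boundary function is induced by a representation of $\cA_\Phi$; and
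\item[(iii)] there is a unital $*$-homomorphism $\cA_\Phi\to\cA_{\bS}$ which, for all $x,y$, maps $\bigoplus_{\phi\in\Phi}\phi(x)\phi(y)^*$ to $\bigoplus_{\theta\in\bS}\theta(x)\theta(y)^*$.
\end{itemize}
If $\Phi$ consists of matrix functions of a fixed size, they are also equivalent to
\begin{itemize}
\item[(iv)] every boundary function is a summand of a function in the pointwise closure $\overline\Phi$.
\end{itemize}
In particular, if $\Psi$ is scalar valued, then $\overline{\bS}$ is the smallest closed $\TT$-invariant set of scalar functions in $\cS_0$ which generates $\cS$. If $\Psi$ is also separable, then $\bS$ is the smallest $\TT$-invariant set of scalar functions in $\cS_0$ over which every scalar $\varphi\in\cS$ has a realization as in Theorem~\ref{thm:main}{\rm(a)}.
\end{theorem}

For interpolation, finitely many boundary functions suffice. This sharpens \cite[Theorem 2.3]{DM}.

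\begin{theorem}\label{thm:int}
Let $F\subset X$ have $n$ points and let $\xi:F\to\mathbb C$. The following are equivalent.
\begin{itemize}
\item[(i)] $\xi$ extends to a function in $\cS$;
\item[(ii)] $(1-\xi(x)\xi(y)^*)k(x,y)$ is positive on $F$ for every scalar admissible $k$; and
\item[(iii)] $\xi$ extends to the transfer function of a colligation over a direct sum of at most $n^2$ boundary functions.
\end{itemize}
If $\Psi$ is scalar valued, the colligation can be taken to be a unitary matrix.
\end{theorem}

\begin{remark}
No separability is assumed in Theorem~\ref{thm:main}(a), so it covers the whole setting of \cite{DM}. For nonseparable operator valued collections we obtain an extremal $Z$, but we do not assert that it is a direct integral. The theorem in \cite{DM} has a further condition, (ivS), in which weak continuity is replaced by strict contractivity on the test functions. We omit it because, read literally, it is not equivalent to the others; see Subsection~\ref{sub:further}.
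\end{remark}

\subsection{Organization}

Section~\ref{sec:ing} constructs the operator system and identifies the extremal functions. The results above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} computes boundaries in examples.

\section{Ingredients}\label{sec:ing}

\subsection{Maximal maps}

Let $\cO$ be an operator system generating a $C^*$-algebra $\cB$. We write ucp for unital completely positive. A ucp map $\omega'$ \emph{dilates} $\omega:\cO\to B(\cH)$ if $\omega=V^*\omega'(\cdot)V$ for an isometry $V$. The map $\omega$ is \emph{maximal} if this always forces $\omega'(\cdot)V=V\omega(\cdot)$. Direct sums and direct summands of maximal maps are maximal. A \emph{boundary representation} is an irreducible representation of $\cB$ whose restriction to $\cO$ is maximal. A completely positive map is \emph{pure} if it spans an extreme ray of the cone of such maps. Besides the Arveson extension theorem and Stinespring's theorem, we use three published results.

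\begin{itemize}
\item[(B1)] Every ucp map has a maximal dilation. A ucp map is maximal if and only if it has just one ucp extension to $\cB$ and this extension is a $*$-representation (\cite{DM05}, \cite[Section 2]{Ar2}).
\item[(B2)] Every pure ucp map dilates to a boundary representation. The direct sum of the boundary representations is completely isometric on $\cO$ \cite[Theorems 2.4 and 3.4]{DK1}.
\item[(B3)] Suppose $\cO$ is separable and $\sigma$ is a representation of $\cB$ on a separable space with $\sigma|\cO$ maximal. In any direct integral decomposition of $\sigma$ into irreducible representations, almost all are boundary representations \cite[Theorem 6.1]{Ar2}.
\end{itemize}

The following substitute for (B3) needs no separability. It is a form of the noncommutative Bishop-de Leeuw theorem of \cite{DK2}, and we include a proof.

\begin{lemma}\label{lem:bdl}
Let $\sigma:\cB\to B(\cH)$ be a unital representation with $\sigma|\cO$ maximal, and let $0\le a\le I$ in $\cB$. If $1$ is an eigenvalue of $\sigma(a)$, then it is an eigenvalue of $\beta(a)$ for some boundary representation $\beta$.
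\end{lemma}

\begin{proof}
Given $c\in\cB$, $v\in\cH$ and $n\ge1$, there are finite sets $S\subset\cO$ and $L\subset\cH$ with the following property. If $\tau:\cB\to B(\cH)$ is ucp and $\ip{\tau(s)u}{u'}=\ip{\sigma(s)u}{u'}$ for $s\in S$ and $u,u'\in L$, then $|\ip{(\tau(c)-\sigma(c))v}{v}|<1/n$. Otherwise, compactness of the ucp maps in the point-weak topology would give a second extension of $\sigma|\cO$, contrary to (B1).

Adjoining such sets countably many times, we obtain a separable operator system $\cO_0\subset\cO$ and a separable subspace $\cH_0\subset\cH$ with these properties. The algebra $\cB_0=C^*(\cO_0)$ contains $a$. The space $\cH_0$ reduces $\sigma(\cB_0)$ and contains the eigenvector. Finally, $S\subset\cO_0$ and $L\subset\cH_0$ for all $n$ and all $(c,v)$ in a dense subset of $\cB_0\times\cH_0$.

Let $\sigma_0$ be the resulting representation of $\cB_0$ on $\cH_0$, and let $\tau_0$ be a ucp map on $\cB_0$ which agrees with it on $\cO_0$. Extend $\tau_0$ to $\cB$ and take the direct sum with any ucp map into $B(\cH_0^\perp)$. The property of $S$ and $L$ shows that $\tau_0=\sigma_0$. So $\sigma_0|\cO_0$ is maximal. By (B3), $1$ is an eigenvalue of $\beta_0(a)$ for some boundary representation $\beta_0$ of $\cO_0$.

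The map $\beta_0|\cO_0$ is pure. Indeed, if it is a sum of two completely positive maps, then their extensions to $\cB_0$ sum to the irreducible representation $\beta_0$, and so are multiples of it. Let $\omega$ be an extreme point of the compact convex set of ucp extensions of $\beta_0|\cO_0$ to $\cO$. If $\omega=\omega_1+\omega_2$ with $\omega_j$ completely positive, then each $\omega_j$ is a multiple of such an extension, and hence of $\omega$. Thus $\omega$ is pure, and by (B2) it dilates to a boundary representation $\beta$. Since $\beta_0|\cO_0$ is maximal, $\beta_0$ is a subrepresentation of $\beta|\cB_0$.
\end{proof}

\subsection{The operator system of admissible kernels}

Let $e_{xy}$ be the matrix units on $\ell^2(X)$. For $Z\in\cS_0$ define operators on $\ell^2(X)\otimes\cY_Z$ by
\[
s^Z_{xy}=e_{xy}\otimes d_Z(x)^{-1}\Delta_Z(x,y)\,d_Z(y)^{-1}.
\]
Put $s_{xy}=s^E_{xy}$. From now on
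\[
\cO=\operatorname{span}\{I,\ s_{xy}:x,y\in X\},\qquad \cB=C^*(\cO).
\]
For finite $F\subset X$, the operator $p_F=\sum_{x\in F}s_{xx}$ is the projection onto $\ell^2(F)\otimes\cY_E$. Let $\mathcal J$ be the tensor product of the compact operators on $\ell^2(X)$ with $\cA_\Psi$.

\begin{lemma}\label{lem:gen}
$\cB=\mathcal J+\mathbb CI$.
\end{lemma}

\begin{proof}
Clearly $s_{xy}\in\mathcal J$. Since $E(b)=0$, we have $s_{xb}=e_{xb}\otimes d_E(x)^{-1}$. The functional calculus of $s_{xb}^*s_{xb}$ puts $e_{bb}\otimes d_E(x)$ in $\cB$. Multiplying, we find that $\cB$ contains each $e_{xb}\otimes I$, and then each $e_{bb}\otimes\Delta_E(x,y)$. These elements generate $\mathcal J$.
\end{proof}

A unital representation $\rho$ of $\cA_\Psi$ gives a unital representation $\hat\rho$ of $\cB$, equal to $\mathrm{id}\otimes\rho$ on $\mathcal J$. It is irreducible exactly when $\rho$ is. If $\rho$ induces $Z$, then $\hat\rho(s_{xy})=s^Z_{xy}$. Every unital representation of $\cB$ is the direct sum of some $\hat\rho$ and a representation which annihilates $\mathcal J$, where either term may be absent.

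\begin{lemma}\label{lem:cp}
Let $F$ be finite. An element $\sum_{x,y\in F}k(x,y)\otimes s_{xy}$ of $M_m(\cO)$ is positive if and only if $k$ is admissible. For $\varphi\in\cS$ and $Z\in\cS_0$, the formulas
\begin{align*}
\tau_\varphi(s_{xy})&=e_{xy}\otimes\Delta_\varphi(x,y), &\tau_\varphi(I)&=\textstyle\bigoplus_x\Delta_\varphi(x,x),\\
\omega_Z(s_{xy})&=s^Z_{xy}, &\omega_Z(I)&=I
\end{align*}
define completely positive maps on $\cO$.
\end{lemma}

\begin{proof}
The element is positive exactly when $k\otimes\Delta_E$ is positive on $F$. We must check that this forces $k$ to be positive. The operators $\Delta_E(x,y)$ are invertible, so $k$ is selfadjoint. Suppose its least eigenvalue $\lambda$ is negative, and let $r=\max_F\|E(x)\|$. Then
\[
\big(k(x,y)\otimes I\big)_{x,y\in F}\ \ge\ \big(k(x,y)\otimes E(x)E(y)^*\big)_{x,y\in F}\ \ge\ \lambda r^2I .
\]
Thus $\lambda\ge\lambda r^2$, which is impossible since $r<1$.

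The $s_{xy}$ are linearly independent. Their span contains $I$ only if $X$ is finite, and then $I=\sum s_{xx}$. So the two maps are well defined. Any element of $M_m(\cO)$ can be written as
\[
c\otimes(I-p_F)+\sum_{x,y\in F}k(x,y)\otimes s_{xy}
\]
for some finite $F$. The two terms act on orthogonal subspaces, so if the element is positive then both terms are. Each map sends $I-p_F$ to a positive operator. Each sends the second term to a positive operator because $k$ is admissible.
\end{proof}

\begin{proposition}\label{prop:ext}
\begin{itemize}
\item[(i)] If $\varphi\in\cS$, then $\Delta_\varphi=H\Delta_ZH^*$, where $Z$ is induced by a representation $\rho$ with $\hat\rho|\cO$ maximal.
\item[(ii)] A function in $\cS_0$ is extremal if and only if it is induced by a representation $\rho$ with $\hat\rho|\cO$ maximal.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Extend $\tau_\varphi$ to $\cB$, apply Stinespring's theorem, and then apply (B1) to the restriction to $\cO$ of the Stinespring representation. This gives $\tau_\varphi=T^*\sigma(\cdot)T$ on $\cO$, where $T$ is bounded and $\sigma$ is a representation with $\sigma|\cO$ maximal. The part of $\sigma$ which annihilates $\mathcal J$ contributes nothing to $\tau_\varphi(s_{xy})$. Discarding it leaves a maximal $\hat\rho|\cO$ with
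\[
e_{xy}\otimes\Delta_\varphi(x,y)=T^*s^Z_{xy}T,
\]
where $Z$ is induced by $\rho$. Let $T_{xx}$ be the diagonal blocks of $T$. The $(x,y)$ entry of this identity is the required formula, with $H(x)=T_{xx}^*d_Z(x)^{-1}$.

(ii) Let $\theta$ be extremal, and apply (i) to it. By \eqref{eq:summand} the range of $V=H(b)^*$ reduces $\rho$, and $\theta$ is induced by $\rho'=V^*\rho(\cdot)V$. The map $\hat\rho'|\cO$ is a direct summand of a maximal map, and so is maximal.

Conversely, suppose $\theta$ is induced by $\rho$ and $\omega_\theta=\hat\rho|\cO$ is maximal. Given \eqref{eq:dec}, the operators
\[
V_x=d_Z(x)H(x)^*d_\theta(x)^{-1}
\]
are isometries. With $V=\bigoplus_xV_x$, equation \eqref{eq:dec} becomes $\omega_\theta=V^*\omega_Z(\cdot)V$. Maximality gives $s^Z_{xy}V=Vs^\theta_{xy}$ for all $x,y$. The proof of Lemma~\ref{lem:gen}, applied to $Z\oplus\theta$, expresses $e_{bb}\otimes\Delta_Z(x,y)$ and $e_{bb}\otimes\Delta_\theta(x,y)$ as limits of the same polynomials in the operators $s^Z$ and $s^\theta$ respectively. Hence $V$ intertwines these two operators as well. That is, $V_b=H(b)^*$ satisfies \eqref{eq:summand}.
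\end{proof}

It follows that direct sums and summands of extremal functions are extremal. It also follows that, up to equivalence, the boundary functions correspond to the boundary representations which do not annihilate $\mathcal J$.

\begin{lemma}\label{lem:enough}
$\cK_{\bS}=\cK_\Psi$. In particular, there is a nonzero boundary function.
\end{lemma}

\begin{proof}
Since $\bS\subset\cS$, we have $\cK_\Psi\subset\cK_{\bS}$. Let $k\in\cK_{\bS}$, let $F$ be finite, and put $t=\sum_{x,y\in F}k(x,y)\otimes s_{xy}$. A boundary representation either annihilates $t$ or comes from a boundary function. In both cases the image of $t$ is positive. A unital complete isometry reflects positivity, so $t\ge0$ by (B2). Thus $k\in\cK_\Psi$. If there were no nonzero boundary function, every positive kernel would be admissible, and the test functions would be constant and hence zero.
\end{proof}

\subsection{The lurking isometry}

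We record the standard argument (see \cite{AM}) in the form we need. Fix a nonzero $\theta_0\in\bS$.

\begin{lemma}\label{lem:lurk}
Let $Z\in\cS_0$.
\begin{itemize}
\item[(i)] The transfer function $W$ of a colligation $U$ over $Z$ is in $\cS$. If $U$ is unitary, then $\Delta_W=H\Delta_ZH^*$ with $H=C(I-ZA)^{-1}$.
\item[(ii)] If $\Delta_\varphi=H\Delta_ZH^*$ on a subset $Y$ of $X$, then there is a colligation over $Z$ with $W=\varphi$ and $C(I-ZA)^{-1}=H$ on $Y$. It can be taken unitary after adding copies of $\theta_0$ to $Z$ and extending $H$ by zero.
\end{itemize}
\end{lemma}

\begin{proof}
With $H=C(I-ZA)^{-1}$ we have
\begin{equation}\label{eq:row}
\begin{pmatrix}H(x)Z(x)&I\end{pmatrix}U=\begin{pmatrix}H(x)&W(x)\end{pmatrix}.
\end{equation}
Therefore
\begin{equation}\label{eq:defect}
\Delta_W(x,y)-H(x)\Delta_Z(x,y)H(y)^*
=\begin{pmatrix}H(x)Z(x)&I\end{pmatrix}(I-UU^*)\begin{pmatrix}H(y)Z(y)&I\end{pmatrix}^*,
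\end{equation}
which proves (i). The hypothesis of (ii) says that
\[
Z(y)^*H(y)^*v\oplus v\ \mapsto\ H(y)^*v\oplus\varphi(y)^*v,\qquad y\in Y,\ v\in\cY_\varphi,
\]
extends linearly to an isometry. Let $U^*$ be any contractive extension. Then \eqref{eq:row} holds on $Y$ with $\varphi$ in place of $W$, and solving it gives the two formulas. Now add $\kappa$ copies of $\theta_0$, where $\kappa$ is infinite and at least the dimension of every space involved. The domain and range of the isometry then both have codimension $\kappa$, so there is a unitary extension.
\end{proof}

If $Z$ is induced, then $\|Z(x)-Z(y)\|\le\|E(x)-E(y)\|$. By Proposition~\ref{prop:ext}(i) and Lemma~\ref{lem:lurk}, every $\varphi\in\cS$ is a transfer function over such a $Z$. Hence
\begin{equation}\label{eq:cont}
\text{every $\varphi\in\cS$ is norm continuous for the pseudometric $\|E(x)-E(y)\|$.}
\end{equation}

\subsection{Weakly continuous representations}

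The next result extends the approximation by simple representations in \cite{DM} to operator valued test functions.

\begin{proposition}\label{prop:vn}
A weakly continuous representation $\pi$ which is contractive on every $\psi\in\Psi$ is contractive on every $\varphi\in\cS$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ consist of the functions in $\cS$ on which $\pi$ is contractive. It is closed under multiplication by constant contractions and, by weak continuity, under pointwise weak limits. A direct sum is such a limit of finite direct sums of finite rank compressions of its terms. So $\mathcal T$ is closed under direct sums, and $E\otimes I_{\ell^2}\in\mathcal T$.

Let $Z$ be induced by $\rho$. Fix a finite set $F\subset X$ and an isometry $V:\mathbb C^n\to\cY_Z$. A ucp map into $M_n(\mathbb C)$ is a pointwise limit of normal ucp maps \cite[Section 1.6]{BO}. So there are isometries $V_\alpha$ with $V_\alpha^*(a\otimes I_{\ell^2})V_\alpha\to V^*\rho(a)V$ for all $a\in\cA_\Psi$. The rows
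\[
T=\big(Z(x)^*V\big)_{x\in F},\qquad T_\alpha=\big((E(x)^*\otimes I)V_\alpha\big)_{x\in F}
\]
then satisfy $T_\alpha^*T_\alpha\to T^*T$. If $T=R|T|$ and $T_\alpha=R_\alpha|T_\alpha|$ are the polar decompositions, then $RR_\alpha^*T_\alpha=R|T_\alpha|\to T$. In other words,
\[
V_\alpha^*(E(x)\otimes I)R_\alpha R^*\to V^*Z(x),\qquad x\in F.
\]
As $F$ and $V$ are arbitrary, $Z\in\mathcal T$.

A section of $\varphi\in\cS$ is the transfer function of a colligation $U$ over an induced $Z$, with $\cU$ and $\cY$ finite dimensional. Replace $Z$ by $P_1ZP_2$, where the $P_j$ are finite rank projections, and replace $U$ by $rU$ with $r<1$. The new transfer functions converge pointwise to the old one as $P_j\to I$ and $r\to1$. So we may assume that $Z\in\mathcal T$ is a matrix function and $U$ is a matrix with $\|U\|<1$. The partial sums of $W=D+\sum_{j\ge0}CZ(AZ)^jB$ are then bounded. By weak continuity, $\pi(W)$ is given by the transfer function formula for $U\otimes I$ with the contraction $\pi(Z)$ in place of $Z(x)$. The computation \eqref{eq:defect} shows that this is a contraction.
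\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:parts}}

Here $\Psi$ is arbitrary. The relation is symmetric, and it is reflexive because positive diagonal kernels are admissible. Fix $b$ and let $X'=\{x:x\sim b\}$. Fix $\psi\in\Psi$, drop the subscripts from $\Delta_\psi$ and $d_\psi$, and let $\mathcal D_x$ be the closure of the range of $d(x)$.

For $x\in X'\setminus\{b\}$ choose a scalar admissible $k$ with $k(x,b)\ne0$. Positivity of $k\otimes\Delta$ on $\{x,b\}$ gives an operator $T_x:\mathcal D_b\to\mathcal D_x$ with
\[
\Delta(x,b)=d(x)T_xd(b),\qquad \|T_x\|\le c_x:=\frac{\sqrt{k(x,x)k(b,b)}}{|k(x,b)|}.
\]
The constant $c_x$ does not depend on $\psi$. Put $T_b=I$, $c_b=1$ and $G(x)=d(x)T_x$.

Take finitely many vectors $w_y$, $y\in X'$, and let $w=\sum w_y$ and $t=\sum G(y)^*w_y$. Expanding, we find
\[
\sum_{x,y}\ip{\Delta(x,y)w_y}{w_x}-2\operatorname{Re}\ip{t}{d(b)w}+\|d(b)w\|^2
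=-\Big\|\sum_y(\psi(y)-\psi(b))^*w_y\Big\|^2\le0 .
\]
So the first sum is at most $\|t\|^2$. That is, $N(x,y)=G(x)G(y)^*-\Delta(x,y)$ is a positive kernel on $X'$. Its diagonal gives $T_xT_x^*\ge I$. Exchanging the roles of $x$ and $b$ gives $T_x^*T_x\ge I$, so $G(x)$ is injective.

Since $G(x)G(x)^*\le c_x^2\Delta(x,x)$, we have $N(x,x)\le(1-c_x^{-2})G(x)G(x)^*$. Factor $N(x,y)=L(x)L(y)^*$. By Douglas' lemma, $L(x)=G(x)\psi^\circ(x)$ with $\|\psi^\circ(x)\|^2\le1-c_x^{-2}$. Then
\[
\Delta_\psi=G\Delta_{\psi^\circ}G^*\quad\text{on }X'.
\]
Each $G(x)^*$ has dense range, so $\psi^\circ$ and $\psi|X'$ have the same admissible kernels. The functions $\psi^\circ$ form a collection normalized at $b$. If $\mathcal D_b=0$, then $\psi$ imposes no condition on $X'$, and we take $\psi^\circ$ to be the scalar function $0$. For any other scalar $\psi$, we may take $\psi^\circ=(\psi-\psi(b))/(1-\psi(b)^*\psi)$.

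For distinct $x,y\in X'$, the kernel $\left(\begin{smallmatrix}1&\epsilon\\ \epsilon&1\end{smallmatrix}\right)$ on $\{x,y\}$ is admissible for the normalized collection when $\epsilon>0$ is small. Thus $x\sim y$, which proves transitivity. The admissible kernels on $X$ are therefore exactly the direct sums of admissible kernels on the equivalence classes. The remaining assertion follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Equivalence of {\rm(i)--(iv)}}

Proposition~\ref{prop:ext} shows that (i) implies (ii). Adding copies of $\theta_0$ preserves extremality, so Lemma~\ref{lem:lurk} shows that (ii) implies (iii) and that (iii) implies (i).

By Lemma~\ref{lem:enough}, $\bS$ is a normalized collection with class $\cS$. Applying Proposition~\ref{prop:vn} to it shows that (i) implies (iv). Conversely, for $k\in\cK_\Psi$, the representation of $\HP$ by multiplication on $H^2(k)$ is weakly continuous and is contractive on every member of $\cS$. So (iv) puts every section of $\varphi$ in $\cS$, and hence $\varphi\in\cS$.

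Functions $Z$ of the forms in (a) and (b) lie in $\cS_0$, and adding copies of $\theta_0$ (countably many in case (b)) preserves these forms. By Lemma~\ref{lem:lurk}, it remains only to produce either a decomposition or a unitary realization over such a $Z$ for each $\varphi\in\cS$.

\subsubsection{Proof of {\rm(a)}}\label{sub:a}

Let $K$ be the pointwise closure of $\TT\Psi$. It is a compact subset of $\cS_0$. The functions $\psi\mapsto\psi(x)\psi(y)^*$ separate the $\TT$-orbits in $K$. By the Stone-Weierstrass theorem, $\cA_\Psi$ is the algebra of $\TT$-invariant functions in $C(K)$. Its irreducible representations are evaluations. So every boundary function is equivalent to a member of $K$, and $\bS$ is a $\TT$-invariant subset of $K$.

Take $\rho$ and $H$ from Proposition~\ref{prop:ext}(i). Let $\mathbb E:C(K)\to\cA_\Psi$ be averaging over $\TT$, and let
\[
\rho(\mathbb Ef)=V^*\Big(\int_Kf\,dP\Big)V
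\]
be the minimal Stinespring representation, with $P$ a regular spectral measure. Put $Z(x)=\int_K\psi(x)\,dP(\psi)$. Then $\rho(\Delta_E(x,y))=V^*\Delta_Z(x,y)V$, so
\[
\Delta_\varphi=(HV^*)\Delta_Z(HV^*)^*.
\]

Let $G\subset K\setminus\bS$ be a compact $G_\delta$ set. Choose a continuous $f_0:K\to[0,1]$ with $G=\{f_0=1\}$, and put $f(\psi)=\max_{\lambda\in\TT}f_0(\lambda\psi)$. Then $f\in\cA_\Psi$, $f=1$ on $G$, and $f<1$ at each point of $\bS$. Hence $\|\beta(e_{bb}\otimes f)\|<1$ for every boundary representation $\beta$. By Lemma~\ref{lem:bdl}, $1$ is not an eigenvalue of $\rho(f)$. Therefore
\[
0\le V^*P(G)V\le\rho(f^n)\to0\quad\text{strongly}.
\]
By minimality, $P(G)=0$.

Baire measures are inner regular with respect to compact $G_\delta$ sets, so $P$ vanishes on every Baire set disjoint from $\bS$. The Baire $\sigma$-algebra of $K$ is generated by the evaluations. Thus $\Omega\cap\bS\mapsto P(\Omega)$, for $\Omega$ a Baire set, is a well defined spectral measure on $\bS$. It gives the same function $Z$.

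\subsubsection{Proof of {\rm(b)}}

Choose a countable set $X_0\ni b$ which is dense for the pseudometric in \eqref{eq:cont}. The collection $\Psi|X_0$ has the same algebra $\cA_\Psi$, and its operator system $\cO_0$ is separable. Apply Proposition~\ref{prop:ext}(i) on $X_0$. This gives $\rho$ and $H$ such that $\hat\rho|\cO_0$ is maximal and
\[
\Delta_\varphi(x,y)=H(x)\rho(\Delta_E(x,y))H(y)^*,\qquad x,y\in X_0 .
\]
Restricting to the reducing subspace generated by the ranges of the $H(x)^*$, we may assume that $\rho$ acts on a separable space.

Write $\rho=\int^\oplus\rho_t\,d\mu(t)$ with each $\rho_t$ irreducible, and let $\theta_t$ be the function on $X$ induced by $\rho_t$. By (B3) and Proposition~\ref{prop:ext}(ii), for almost every $t$ the function $\theta_t|X_0$ is extremal for $\Psi|X_0$. Suppose such a $\theta_t$ satisfies \eqref{eq:dec} on $X$. Then \eqref{eq:summand} holds on $X_0$, and hence on $X$ by \eqref{eq:cont}. So $\theta_t$ is a boundary function.

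We may take $\cU_{\theta_t}$ to be the closed span of the vectors $\theta_t(x)^*v_j(t)$, where $x\in X_0$ and $(v_j)$ is a fundamental sequence of measurable fields for the spaces of the $\rho_t$. These vectors have measurable inner products, so they make $(\cU_{\theta_t})$ a measurable field. Then $Z=\int^\oplus\theta_t\,d\mu(t)$ is defined and is induced by $\rho$. Likewise $\theta_0$ may be taken to act between separable spaces. Lemma~\ref{lem:lurk}, with $\kappa=\aleph_0$, gives a unitary colligation whose transfer function equals $\varphi$ on $X_0$. By \eqref{eq:cont} they agree on $X$. \qed

\subsection{Proof of Theorem~\ref{thm:min}}

Boundary functions depend only on the class and the base point. So if (i) holds, Proposition~\ref{prop:ext}(ii) can be applied with $\Phi$ in place of $\Psi$, and this gives (ii). Taking a direct sum of representations gives (iii). If (iii) holds, then complete positivity of the homomorphism and Lemma~\ref{lem:enough} give
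\[
\cK_\Phi\subset\cK_{\bS}=\cK_\Psi\subset\cK_\Phi,
\]
and (i) follows.

If $\Phi$ consists of $p\times q$ matrix functions, then $\cA_\Phi$ is a unital $C^*$-subalgebra of $C(\overline\Phi,M_p(\mathbb C))$. Since pure states extend to pure states, the irreducible representations of $\cA_\Phi$ are exactly the irreducible subrepresentations of the point evaluations. So (ii) is equivalent to (iv). For scalar $\Phi$, condition (iv) reads $\bS\subset\TT\overline\Phi$. This proves the statement about $\overline{\bS}$.

Finally, let $\Psi$ be scalar and separable. Suppose $\theta\in\bS$ has a unitary realization over $Z=\int_\Phi\phi\,dP(\phi)$, where $\Phi\subset\cS_0$ is a $\TT$-invariant set of scalar functions. By Lemma~\ref{lem:lurk}(i) and extremality, there is a unit vector $v$ with $Z(x)Z(y)^*v=\theta(x)\theta(y)^*v$ for all $x,y$. So for each pair $x,y$,
\[
\phi(x)\phi(y)^*=\theta(x)\theta(y)^*
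\]
for almost every $\phi$ with respect to $\ip{P(\cdot)v}{v}$. Some $\phi\in\Phi$ therefore satisfies this for all $x,y$ in a countable dense set, and by \eqref{eq:cont} for all $x,y$. Thus $\theta\in\TT\phi\subset\Phi$. \qed

\subsection{Proof of Theorem~\ref{thm:int}}

Only the implication from (ii) to (iii) needs proof. Let $\cO_F$ be the span of $I$ and the $s_{xy}$ with $x,y\in F$. Define a functional on $\cO_F$ by
\[
\lambda(s_{xy})=1-\xi(x)\xi(y)^*,\qquad\lambda(I-p_F)=0.
\]
It is positive by Lemma~\ref{lem:cp}. The states of $\cO_F$ which vanish at $I-p_F$ form a compact face of the state space, of dimension at most $n^2-1$. By Carath\'eodory's theorem, $\lambda$ is a nonnegative combination of at most $n^2$ pure states $\lambda_j$ in this face.

Extend $\lambda_j$ to a pure state of $\cO$. By (B2) it is a vector state of a boundary representation. That representation does not annihilate $\mathcal J$, because $\lambda_j(p_F)=1$. Hence $\lambda_j(s_{xy})=h_j(x)\Delta_{\theta_j}(x,y)h_j(y)^*$ for some $\theta_j\in\bS$ and some functionals $h_j(x)$ on $\cY_{\theta_j}$. Summing gives $\Delta_\xi=H\Delta_ZH^*$ on $F$ with $Z=\bigoplus_j\theta_j$, and Lemma~\ref{lem:lurk}(ii) applies. In the scalar case the lurking isometry acts between subspaces of one finite dimensional space, so it has a unitary extension. \qed

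\section{Examples}\label{sec:ex}

The two main examples of \cite{DM} are the annulus and the infinite polydisk. We compute the boundary for a general family containing each.

\subsection{Finite Riemann surfaces}

Let $R$ be the interior of a connected compact bordered Riemann surface, and let $b\in R$. Fix finitely many points of $R$, and a unital subalgebra of the algebra of jets of some fixed order at those points. Let $\mathfrak A$ consist of the functions in $H^\infty(R)$ whose jets lie in that subalgebra. Examples are $H^\infty(R)$ itself and the Neil algebra $\{f\in H^\infty(\mathbb D):f'(0)=0\}$.

Let $\Psi$ be the set of functions in the unit ball of $\mathfrak A$ which vanish at $b$. By Montel's theorem and the maximum principle, it is compact and normalized. The algebra $\mathfrak A$ is closed under bounded pointwise limits. So Theorem~\ref{thm:main}(a) and the Neumann series show that matrix coefficients of functions in $\cS$ lie in $\mathfrak A$. Using automorphisms of the disk, we conclude that $\HP=\mathfrak A$ isometrically.

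For $\theta\in\Psi$ put $h_\theta=(1+\theta)/(1-\theta)$. The functions $h_\theta$ form a convex set $\mathcal P$. It consists of the holomorphic functions with positive real part which equal $1$ at $b$ and satisfy the condition on jets. With the Poisson kernel normalized at $b$, the function $\operatorname{Re}h_\theta$ is the Poisson integral of a unique probability measure $\mu_\theta$ on $\partial R$. A probability measure $\mu$ arises in this way exactly when the periods of the conjugate function vanish and the condition on jets holds. These requirements amount to finitely many equations $\int q_j\,d\mu=0$, with $q_j$ real and continuous. Let $\mathcal Q$ be the real span of $1$ and the $q_j$.

\begin{proposition}\label{prop:surface}
For $\theta\in\Psi$ the following are equivalent.
\begin{itemize}
\item[(i)] $\theta$ is a boundary function;
\item[(ii)] $h_\theta$ is an extreme point of $\mathcal P$; and
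\item[(iii)] $\mathcal Q$ spans $L^2(\mu_\theta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i), and let $h_\theta=\frac12(h_{\theta_1}+h_{\theta_2})$. Then \eqref{eq:dec} holds with
\[
Z=\theta_1\oplus\theta_2,\qquad H=\frac1{\sqrt2}\begin{pmatrix}\dfrac{1-\theta}{1-\theta_1}&\dfrac{1-\theta}{1-\theta_2}\end{pmatrix}.
\]
By \eqref{eq:summand}, $\Delta_{\theta_1}=\Delta_{\theta_2}=\Delta_\theta$. Hence $H(x)H(y)^*=1$ for all $x,y$, and $H$ is constant. So $\theta_1=\theta_2=\theta$, which proves (ii).

If (iii) fails, there is a nonzero real $f\in L^\infty(\mu_\theta)$, with $|f|\le1$, which is orthogonal to $\mathcal Q$. The measures $(1\pm f)\mu_\theta$ show that (ii) fails.

Now assume (iii) and \eqref{eq:dec}. Enlarging $Z$ does not affect the conclusion \eqref{eq:summand}. So by Lemma~\ref{lem:lurk} we may suppose that $\theta$ has a unitary colligation over $Z$, with $D=0$ and $C=H(b)$. We pass to Herglotz form as in \cite{Ag,Bi}. Unitarity gives $AC^*=0$ and shows that $A+BC$ is unitary. Put $\tilde Z=Z(A+BC)$ and $c=C^*1$. The vector $u=(I-\tilde Z)^{-1}c$ satisfies $u=c+(I-ZA)^{-1}ZBCu$, so $Cu=(1-\theta)^{-1}$. Therefore
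\[
\tilde h=(I+\tilde Z)(I-\tilde Z)^{-1}\quad\text{satisfies}\quad\ip{\tilde hc}{c}=h_\theta .
\]

For every unit vector $v$, the function $\ip{\tilde hv}{v}$ is in $\mathcal P$. So $\operatorname{Re}\tilde h$ is the Poisson integral of a positive operator measure $\tilde\mu$, and $\int q\,d\tilde\mu$ is a multiple of $I$ for each $q\in\mathcal Q$. If $v\perp c$, the measure $\ip{\tilde\mu(\cdot)c}{v}$ therefore annihilates $\mathcal Q$. By the Cauchy-Schwarz inequality it is absolutely continuous with respect to $\ip{\tilde\mu(\cdot)c}{c}=\mu_\theta$. By (iii), $\mu_\theta$ has finite support and $\mathcal Q$ spans all functions on that support. So the measure is zero.

Thus the projection onto $c$ commutes with $\tilde\mu$, and hence with $\tilde h$ and $\tilde Z$. It follows that
\[
Z(x)Z(y)^*c=\tilde Z(x)\tilde Z(y)^*c=\theta(x)\theta(y)^*c,
\]
which is \eqref{eq:summand}.
\end{proof}

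The test functions of \cite{DM,DP,DU} were constructed from extreme points of $\mathcal P$. Proposition~\ref{prop:surface} and Theorem~\ref{thm:min} show that this choice is forced: \emph{every} closed scalar collection for $\mathfrak A$ contains all the functions so obtained, up to automorphisms of the disk.

Suppose $R$ is a planar domain with $g+1$ boundary curves and $\mathfrak A=H^\infty(R)$. The extreme measures are then those with exactly one atom on each curve (see \cite{BG2}). So $\bS$ consists of the proper holomorphic maps $R\to\mathbb D$ of degree $g+1$ which vanish at $b$. For the annulus these are the unimodular multiples of the functions $\vartheta_t$ of \cite{DM}.

\subsection{Unit balls and the infinite polydisk}

Let $X$ be the open unit ball of a nonzero complex Banach space $\mathcal X$. Let $b=0$, and let $\Psi$ be the closed unit ball of $\mathcal X^*$.

\begin{proposition}
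$\bS$ is the set of extreme points of $\Psi$.
\end{proposition}

\begin{proof}
Here $K=\Psi$ in the notation of Subsection~\ref{sub:a}, so $\bS\subset\Psi$. Suppose $\theta=\frac12(\psi_1+\psi_2)$, and put $\eta=\frac12(\psi_1-\psi_2)$. Then
\[
\Delta_\theta(x,y)=\tfrac12\Delta_{\psi_1}(x,y)+\tfrac12\Delta_{\psi_2}(x,y)+\eta(x)\eta(y)^* .
\]
This is \eqref{eq:dec} with $Z=\psi_1\oplus\psi_2\oplus0$. If $\theta$ is extremal, then $\Delta_{\psi_j}=\Delta_\theta$, and so $\eta=0$.

Conversely, let $\theta$ be an extreme point. Take $\rho$, $V$, $Z$ and the regular spectral measure $P$ on $K$ from Subsection~\ref{sub:a}, with $\varphi=\theta$. Realize $\theta$ by a colligation over $Z$. Since $Z$ is linear, comparing first order terms gives $\theta=CZB=\int\psi\,d\nu(\psi)$, where $\nu=CP(\cdot)B$ has total variation at most one. As $\theta$ is extreme, $|\nu|(\TT\theta)=1$. So $P(\TT\theta)\ne0$, and by minimality $V^*P(\TT\theta)V\ne0$. The last operator is the spectral projection of $\rho$ at the orbit $\TT\theta$. Thus $\theta$ is a summand of the extremal function induced by $\rho$, and so is extremal.
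\end{proof}

For $\mathcal X=\ell^\infty$, the boundary consists of the unimodular multiples of the evaluations at points of $\beta\mathbb N$. By Theorem~\ref{thm:min} the coordinate functions generate the same class. This explains why all of $\beta\mathbb N$ is needed for the infinite polydisk in \cite{DM}. For $\mathcal X=c_0$, the boundary consists of the unimodular multiples of the coordinates, and Theorem~\ref{thm:main}(a) gives a countable Agler decomposition; compare \cite{Kn,RS}. For $\mathcal X=\ell^2$, the boundary is the unit sphere, which is dense in $\Psi$. In this case no proper closed $\TT$-invariant subcollection generates the class, and yet every function in the class has a realization carried by the sphere.

\subsection{Further examples}\label{sub:further}

\subsubsection{A single matrix function}

Suppose $\Psi=\{Q\}$ for one normalized matrix function $Q$. By Theorem~\ref{thm:min} there are only finitely many boundary functions up to equivalence, and each is a summand of $Q$. Let $Q_{\min}$ be the direct sum of one from each class. Inequivalent irreducible subrepresentations are orthogonal. Hence a matrix function in $\cS_0$ defines the class $\cS$ if and only if it has $Q_{\min}$ as a summand. In particular, two irreducible normalized matrix functions with the same operator valued class are equivalent. This is a nonlinear counterpart of the uniqueness of minimal defining pencils in \cite{HKM}.

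\subsubsection{Weak continuity cannot be dropped}

Let $X$ be the open unit ball of $\ell^\infty$, and let $\Psi$ consist of the coordinate functions. Let $u_n$ be the indicator function of $\{n,n+1,\dots\}$, and let $\chi$ be a free ultrafilter on $\mathbb N$. For $f\in\HP$, the realization shows that $\lambda\mapsto f(\lambda u_n)$ is holomorphic on $\mathbb D$ and bounded by $\|f\|$. Hence
\[
\delta(f)=\lim_{n\to\chi}\frac{d}{d\lambda}f(\lambda u_n)\Big|_{\lambda=0}
\]
is a bounded point derivation at $0$, and
\[
\pi(f)=\begin{pmatrix}f(0)&2\delta(f)\\0&f(0)\end{pmatrix}
\]
is a bounded unital representation. It sends every test function to $0$. But $\varphi(z)=\lim_{j\to\chi}z_j$ is in $\cS$, and $\|\pi(\varphi)\|=2$. So strict contractivity on the test functions cannot replace weak continuity in Theorem~\ref{thm:old}(iv).

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

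\bibitem{ALY} J. Agler, Z. Lykova and N. J. Young, \emph{Characterizations of some domains via Carath\'eodory extremals}, J. Geom. Anal. 29 (2019), 3039--3054.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{Am} C.-G. Ambrozie, \emph{Remarks on the operator-valued interpolation for multivariable bounded analytic functions}, Indiana Univ. Math. J. 53 (2004), 1551--1576.

\bibitem{Ar1} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{Ar2} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. 21 (2008), 1065--1084.

\bibitem{BG1} J. A. Ball and M. D. Guerra Huam\'an, \emph{Test functions, Schur-Agler classes and transfer-function realizations: the matrix-valued setting}, Complex Anal. Oper. Theory 7 (2013), 529--575.

\bibitem{BG2} J. A. Ball and M. D. Guerra Huam\'an, \emph{Convexity analysis and matrix-valued Schur class over finitely connected planar domains}, arXiv:1109.3793.

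\bibitem{BMV} J. A. Ball, G. Marx and V. Vinnikov, \emph{Interpolation and transfer-function realization for the noncommutative Schur-Agler class}, arXiv:1602.00762.

\bibitem{Bi} A. Biswas, \emph{Schur-Agler class and Carath\'eodory extremal functions}, arXiv:2510.17658.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{DK1} K. R. Davidson and M. Kennedy, \emph{The Choquet boundary of an operator system}, Duke Math. J. 164 (2015), 2989--3004.

\bibitem{DK2} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet theory}, arXiv:1905.08436.

\bibitem{DMM} M. A. Dritschel, S. Marcantognini and S. McCullough, \emph{Interpolation in semigroupoid algebras}, J. Reine Angew. Math. 606 (2007), 1--40.

\bibitem{DM05} M. A. Dritschel and S. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory 53 (2005), 159--167.

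\bibitem{DM} M. A. Dritschel and S. McCullough, \emph{Test functions, kernels, realizations and interpolation}, in Operator Theory, Structured Matrices, and Dilations, Theta, 2007, 153--179. References are to arXiv:math/0612608.

\bibitem{DP} M. A. Dritschel and J. Pickering, \emph{Test functions in constrained interpolation}, Trans. Amer. Math. Soc. 364 (2012), 5589--5604.

\bibitem{DU} M. A. Dritschel and B. Undrakh, \emph{Rational dilation problems associated with constrained algebras}, arXiv:1711.11090.

\bibitem{Ha} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979), 773--785.

\bibitem{HKM} J. W. Helton, I. Klep and S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013), 401--445.

\bibitem{Kn} G. Knese, \emph{The Schur-Agler class in infinitely many variables}, arXiv:2502.04629.

\bibitem{RS} S. Rastogi and C. K. Sahu, \emph{The operator-valued Schur-Agler class in infinitely many variables}, arXiv:2610.18266.

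\end{thebibliography}

\end{document}
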